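# Additional separated variables for high-order binary constrained flows with $n\times n$ Lax matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A high-order binary constrained flow with an $n\times n$ Lax matrix has $nN+k_0$ degrees of freedom, and its spectral curve supplies fewer pairs of separated variables. For $n=2$ and $N$ distinct eigenvalues, Zeng found the $N$ missing pairs. We construct the missing pairs explicitly for every $n$ and for an eigenvalue matrix of any Jordan type, and we allow repeated eigenvalues in the leading term of the spectral problem. More than $N$ pairs may then be needed. We obtain a complete separation of variables and the Jacobi inversion problems for the Gelfand–Dickey, multi-component AKNS and matrix Kaup–Newell hierarchies, under constraints of arbitrarily high order.

## 1. Introduction

Consider an integrable Hamiltonian system with $m$ degrees of freedom and commuting integrals $P_1,\dots,P_m$. To separate its variables is to find functions $u_k,v_k$ with
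$$\{u_k,u_l\}=\{v_k,v_l\}=0,\qquad \{v_k,u_l\}=\delta_{kl},\qquad k,l=1,\dots,m,\tag{1.1}$$
that obey separated equations
$$f_k(u_k,v_k,P_1,\dots,P_m)=0,\qquad k=1,\dots,m.\tag{1.2}$$
For a system with a Lax matrix, the usual candidates are the poles of a normalized eigenvector on the spectral curve. There may be fewer than $m$ of them, and the problem is then to supply the rest [1].

This happens for binary constrained flows of soliton hierarchies [2–4]. Their Lax matrices are
$$M(\lambda)=Y(\lambda)+\Gamma(\lambda),\qquad \Gamma(\lambda)=\Phi(\lambda-\Lambda)^{-1}\Psi .\tag{1.3}$$
Here $\Phi$ is an $n\times N$ matrix of eigenfunctions, $\Psi$ is an $N\times n$ matrix of adjoint eigenfunctions, $\Lambda$ is constant, and $Y$ is a Laurent polynomial determined by the constraint. For $n=2$ and diagonal $\Lambda$ with distinct entries, Zeng and Ma treated the lowest constraints [5,6]. Zeng [7] reached the higher constraints by taking $N$ integrals of motion as the additional momenta.

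For larger matrices, separated variables on coadjoint orbits are known from [8–12]. They are functions of $M$, so they miss the degrees of freedom lost in passing from $(\Phi,\Psi)$ to $M$. Adams, Harnad and Hurtubise [8] also observed that the degenerate spectrum at infinity leaves their coordinates incomplete for the coupled nonlinear Schrödinger equation, and they passed to an invariant submanifold. Bertola, Korotkin and Sasani [13] constructed action-angle variables on a space extended by eigenvector normalizations, for simple poles whose residues have simple spectrum. Stationary Boussinesq flows are separated in [14,15].

In this paper $n$ is arbitrary and $\Lambda$ is any complex matrix. Let $N_1(a)\ge N_2(a)\ge\cdots$ be the sizes of its Jordan blocks with eigenvalue $a$. We construct
$$m_\Lambda=\sum_a\sum_i\min(i,n)\,N_i(a)\tag{1.4}$$
additional pairs from the poles of $\Gamma$, and $m'$ further pairs from $\lambda=\infty$ or $\lambda=0$. We prove that these complete the spectral variables in the following cases, where $\xi$ is the element that specifies the constraint.

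| Hierarchy | Assumptions | $m'$ |
|---|---|---|
| Gelfand–Dickey of order $n$ | $\xi(\tau)$ is not a polynomial in $\tau^p$ for any divisor $p>1$ of $n$ | $0$ |
| AKNS with blocks $n_1,n_2,\dots$ | the $\xi_b$ are distinct, $N\ge\max n_b-1$ | $\sum_b\binom{n_b}2$ |
| Kaup–Newell with blocks $n_1,n_2$ | $\xi_1\ne\xi_2$, $\det\Lambda\neq0$, $N\ge\max n_b$ | $\binom{n_1+1}2+\binom{n_2}2$ |

The systems of [7] are the cases with $n=2$ and distinct eigenvalues.

Several ideas are borrowed. The use of integrals as momenta comes from [7], and the computation of a symplectic form by residues from Krichever and Phong [16]. Spectra of nested matrices underlie Gelfand–Tsetlin systems [17,18], bending flows [19,20] and their analogues for arbitrary Jordan type [21]. The matrix $W$ below and its invariance under rank-one feedback are standard in control theory [22]. Our method uses this invariance to remove the Jordan blocks from $M$ one at a time. It gives an identity for the Liouville form, from which the canonical relations and completeness follow together.

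Section 2 presents the method. Sections 3, 4 and 5 apply it to the three hierarchies. Phase spaces are complex, and all statements hold at generic points, after local branches of algebraic functions and logarithms are chosen.

## 2. The method for $n\times n$ Lax matrices

### 2.1 High-order binary constrained flows

We use the standard orbit description of the flows (compare [23,24]). Let $\mathfrak g=gl_n(\mathbb C((\lambda^{-1})))$. Write $\operatorname{res}$ for the coefficient of $\lambda^{-1}$ at infinity, and put $\langle X,X'\rangle=\operatorname{res}\operatorname{Tr}XX'$.

Each hierarchy comes with subalgebras $\mathfrak a\subset gl_n[\lambda]$ and $\mathfrak k$ such that $\mathfrak a+\mathfrak k=\mathfrak g$, and with a group $K$ whose Lie algebra is $\mathfrak k$. Its flows are labelled by fixed commuting elements $\zeta\in\mathfrak g$. A further element $\xi$ specifies the constraint.

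Let $\mathcal Z$ be the set of $(M,\Phi,\Psi)$ with
$$M-\Gamma\in\mathfrak a^\perp,\qquad X:=g^{-1}Mg\in\xi+\mathfrak k^\perp\quad\text{for some }g\in K,\tag{2.1}$$
and put
$$\theta=\operatorname{Tr}\Psi\,d\Phi-\langle\xi,g^{-1}dg\rangle,\qquad\omega=d\theta.\tag{2.2}$$
Let $\mathcal O$ be the coadjoint orbit of $\xi$ in $\mathfrak g/\mathfrak k^\perp$. We have $\mathfrak a^\perp\cap\mathfrak k^\perp=0$ and $\mathfrak a^\perp+\mathfrak k^\perp=(\mathfrak a\cap\mathfrak k)^\perp$. Hence $\mathcal Z$ is the zero level of the moment map of $\mathfrak a\cap\mathfrak k$ in $\mathcal O\times\mathbb C^{2nN}$. The form $\omega$ is the restriction of the product symplectic form, so it does not depend on the choice of $g$.

In our cases $\mathfrak a\cap\mathfrak k$ is zero or acts freely on $\mathcal O$. Therefore the projection of $\mathcal Z$ to $(\Phi,\Psi)$ is a submersion, and $\omega$ has rank $2m$, where
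$$m=nN+k_0,\qquad k_0=\tfrac12\dim\mathcal O-\dim(\mathfrak a\cap\mathfrak k).\tag{2.3}$$
The phase space is $\mathcal Z$ modulo this gauge action.

Let $A\in\mathfrak g$ commute with $M$. Write $A=V+A'$ with $V=\sum V_k\lambda^k\in\mathfrak a$ and $A'\in\mathfrak k$. When $\mathfrak a=gl_n[\lambda]$, take for $V$ the polynomial part. Consider
$$\Phi_t=\sum V_k\Phi\Lambda^k,\qquad\Psi_t=-\sum\Lambda^k\Psi V_k,\qquad M_t=[V,M]=-[A',M].\tag{2.4}$$
This flow preserves (2.1), with $g_t=-A'g$, because $\Gamma_t-[V,\Gamma]$ is a polynomial. For any tangent vector $\delta$,
$$\omega(\delta,\partial_t)=\langle V,\delta\Gamma\rangle+\langle A',[\delta g\,g^{-1},M]\rangle=\langle A,\delta M\rangle.$$
Thus (2.4) has Hamiltonian $H$ whenever $dH=\langle A,dM\rangle$. Taking $A=\lambda^kM^j$ shows that the coefficients of
$$\chi(\lambda,\mu)=\det(\mu-M(\lambda))$$
are in involution. An *integral of motion* will mean a function conserved by all flows (2.4).

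In each case $g$ can be chosen so that $X$ commutes with all $\zeta$. Then $A_\zeta=g\zeta g^{-1}$ gives the flow with Hamiltonian
$$H_\zeta=\langle\zeta,X\rangle=\operatorname{res}\sum_\alpha\zeta_\alpha\mu_\alpha,\tag{2.5}$$
where $(\zeta_\alpha,\mu_\alpha)$ are the joint eigenvalues of $(\zeta,X)$. Projecting the equations $\partial_{\zeta'}A_\zeta=[V_{\zeta'},A_\zeta]$ gives the zero-curvature equations for the $V_\zeta$. One label $\zeta_0$ gives the $x$-flow, with $V_{\zeta_0}=U$. The soliton equation labelled by $\zeta$ is thus factorized by the commuting flows of $H_{\zeta_0}$ and $H_\zeta$.

### 2.2 A one-form attached to a cyclic vector

Let $F$ be the algebraic closure of the field of rational functions on a component of $\mathcal Z$. Matrix entries below are rational functions of $\lambda$, or local Puiseux series, with coefficients in $F$. The differential $d$ acts at fixed $\lambda$. The sign $\equiv$ means equality modulo closed one-forms. It is preserved by taking residues at fixed points.

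For a matrix $X$ and a column $\phi$, put
$$\operatorname{adj}(\mu-X)\phi=\sum_{j=0}^{n-1}w_j\mu^{n-1-j},\qquad W=(w_0,\dots,w_{n-1}).$$
Then $w_0=\phi$ and $w_j=Xw_{j-1}+c_j\phi$, where $\det(\mu-X)=\sum c_j\mu^{n-j}$. Hence $XW=WC$, where $C$ is the companion matrix with first row $(-c_1,\dots,-c_n)$ and ones on the subdiagonal. Also
$$\Delta(X,\phi):=\det W=\det(\phi,X\phi,\dots,X^{n-1}\phi).$$
If $\phi$ is cyclic, that is, if $\Delta\ne0$, define
$$\vartheta(X,\phi)=\operatorname{Tr}(X\,dW\,W^{-1}).\tag{2.6}$$

**Lemma 1.** *Let $\phi$ be cyclic for $X$.*

*(a) For any row $\psi$, the pairs $(X+\phi\psi,\phi)$ and $(X,\phi)$ have the same $W$, and*
$$\vartheta(X+\phi\psi,\phi)=\vartheta(X,\phi)+\psi\,d\phi .$$

*(b) If $\phi'=f(X)\phi$ is also cyclic, and $\mu_\alpha$ are the eigenvalues of $X$, then*
$$\vartheta(X,\phi')=\vartheta(X,\phi)+\sum_\alpha\mu_\alpha\,d\ln f(\mu_\alpha).$$
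*Here $f(\mu_\alpha)=\ell\phi'/\ell\phi$ for a left eigenvector $\ell$ belonging to $\mu_\alpha$.*

*(c) One has $\vartheta(gXg^{-1},g\phi)=\vartheta(X,\phi)+\operatorname{Tr}(Xg^{-1}dg)$. If the scalars $c'$ and $c\ne0$ depend only on $\lambda$, then $\vartheta(c'+cX,\phi)\equiv c\,\vartheta(X,\phi)$.*

*(d) Let $X$ be block upper triangular with diagonal blocks $X_1,X_2$, and split $\phi=(\phi_1,\phi_2)$ accordingly. Let $\chi_2$ be the characteristic polynomial of $X_2$. Then $\eta=\chi_2(X)\phi$ lies in the first block, and*
$$\vartheta(X,\phi)\equiv\vartheta(X_1,\eta)+\vartheta(X_2,\phi_2),\qquad\Delta(X,\phi)=\pm\Delta(X_1,\eta)\Delta(X_2,\phi_2).$$

*The statements about $W$ and $\Delta$ hold for every $\phi$.*

*Proof.* (a) The $i$-th entry of $\operatorname{adj}(\mu-X)\phi$ is the determinant of $\mu-X$ with column $i$ replaced by $\phi$. Adding multiples of $\phi$ to the other columns does not change it. Since $\phi$ is the first column of $W$, we have $dW\,W^{-1}\phi=d\phi$.

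(b) The matrix $W$ becomes $fW$ with $f=f(X)$. As $f$ commutes with $X$, the change in $\vartheta$ is $\operatorname{Tr}(X\,df\,f^{-1})$. For the same reason this trace is unchanged when $X$ and $f$ are conjugated by a variable matrix. Now make $X$ triangular.

(c) In the first case $W$ becomes $gW$. In the second it acquires a right factor depending only on $\lambda$, and $c'\,d\ln\Delta$ is closed.

(d) Replace each $w_j$ by $p_j(X)\phi$, with $p_j$ monic of degree $j$. This turns $W$ into $WT$ with $T$ upper unitriangular, and adds the exact form $\operatorname{Tr}(C\,dT\,T^{-1})=\sum dT_{j,j+1}$ to (2.6). Choose the columns $X^j\phi$ for $j<\dim X_2$ and $X^j\eta$ for $j<\dim X_1$. After a permutation of columns they form a block triangular matrix, and both formulas follow. ∎

For block diagonal $X=\bigoplus X_b$, parts (b) and (d) give
$$\vartheta(X,\phi)\equiv\sum_b\vartheta(X_b,\phi_b)+{\sum}'\mu_\alpha\,d\ln(\mu_\alpha-\mu_\beta),\tag{2.7a}$$
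$$\Delta(X,\phi)=\pm\prod_b\Delta(X_b,\phi_b)\;{\prod}'(\mu_\alpha-\mu_\beta).\tag{2.7b}$$
The primes mean that $\mu_\alpha$ belongs to an earlier block than $\mu_\beta$.

Lemma 1 also yields the classical Gelfand–Tsetlin variables [17,18]. Let $R$ be a $p\times p$ matrix over $F$. For $s<p$, let $R^{(s)}$ be its upper left $s\times s$ corner, and put $\eta_s=(R_{1,s+1},\dots,R_{s,s+1})^T$. Let $\hat v_{si}$ be the eigenvalues of $R^{(s)}$, and let $\ell_{si}$ be its left eigenvectors, normalized to have last entry $1$. Put
$$\hat u_{si}=\ln(\ell_{si}\eta_s),\qquad1\le i\le s<p.\tag{2.8}$$
Call $R$ *admissible* if these corners have simple spectra, the normalization is possible, and all $\ell_{si}\eta_s\ne0$.

For admissible $R$ the last basis vector $e_p$ is cyclic, and
$$\vartheta(R,e_p)\equiv\sum_{i\le s<p}\hat v_{si}\,d\hat u_{si}.\tag{2.9}$$
Indeed, (a) lets us replace the last row of $R$ by zero. Then (d) gives $\vartheta(R^{(p-1)},\eta_{p-1})$, and (b) replaces $\eta_{p-1}$ by $e_{p-1}$. Induction on $p$ proves (2.9).

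**Lemma 2.** *Let $X$ be regular at $\lambda=u\in F$, and let $\phi$ be a cyclic vector of Laurent series. Then $\operatorname{Res}_{u}\vartheta(X,\phi)=-v\,du$ for some $v\in F$. In particular, the residue vanishes if $u$ is constant. If $\phi$ is regular and $u$ is a simple zero of $\Delta$, then $v$ is an eigenvalue of $X(u)$ and $\operatorname{adj}(v-X(u))\phi(u)=0$.*

*Proof.* Put $z=\lambda-u$ and take the Smith form $W=G_1z^EG_2$. Here $G_1,G_2$ are regular and invertible at $z=0$, and $E$ is an integer diagonal matrix. Since $dz=-du$ and $XW=WC$,
$$\vartheta=\operatorname{Tr}(X\,dG_1G_1^{-1})+\operatorname{Tr}(CG_2^{-1}dG_2)-z^{-1}\operatorname{Tr}(G_1^{-1}XG_1E)\,du.$$
The first two terms are regular, which proves the first claim.

At a simple zero, $E=\operatorname{diag}(0,\dots,0,1)$. The last row $\ell$ of $G_1(u)^{-1}$ spans the left kernel of $W(u)$, and this kernel is invariant under $X(u)$. Hence $\ell X(u)=v\ell$ and $\ell\phi(u)=0$. Every row of $\operatorname{adj}(v-X(u))$ is a multiple of $\ell$. ∎

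### 2.3 The additional separated variables

Bring $\Lambda$ to upper Jordan form. Fix an eigenvalue $a$ with blocks of sizes $N_1\ge\dots\ge N_r$, put $N_i=0$ for $i>r$, and let $z=\lambda-a$. Let $\phi_j^{(k)}$ and $\psi_j^{(k)}$, $0\le k<N_j$, be the columns of $\Phi$ and the rows of $\Psi$ that belong to block $j$. Put
$$\phi_j=\sum_k\phi_j^{(k)}z^k,\qquad\psi_j=\sum_k\psi_j^{(k)}z^{N_j-1-k}.$$
Then $M-\sum_jz^{-N_j}\phi_j\psi_j$ is regular at $z=0$. These blocks contribute
$$\theta_a=\operatorname{Res}_{z=0}\sum_jz^{-N_j}\psi_j\,d\phi_j$$
to $\operatorname{Tr}\Psi\,d\Phi$.

Fix a constant vector $e\neq0$ and put $\phi_0=e$. For $s=1,\dots,r$ consider the eigenvalue problem
$$\sum_{j=s}^rc_j\,\psi_j\phi_l=\mu\,z^{N_l}c_l\quad(s\le l\le r),\qquad c_s=1.\tag{2.10}$$
We shall see that it has distinct solutions indexed by $s\le i\le\min(r,s+n-1)$, in which the $c_j$ are regular and $\mu=\mu_{si}$ has a pole of order $N_i$. For each of them define $v_{sik}$ and $u_{sik}$, $0\le k<N_i$, by
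$$\mu_{si}=\sum_{k<N_i}v_{sik}\,z^{-k-1}+O(1),\tag{2.11a}$$
$$-\ln\sum_{j=s}^rc_j\,\psi_j\phi_{s-1}=\sum_{k<N_i}u_{sik}\,z^k+O(z^{N_i}).\tag{2.11b}$$
Each $i$ occurs for $\min(i,n)$ values of $s$. All eigenvalues together therefore give $m_\Lambda$ pairs.

For a single Jordan block, the left sides of (2.11) are $z^{-N_1}\psi_1\phi_1$ and $-\ln\psi_1e$. For a simple eigenvalue, the momentum is the integral used in [7], up to a constant factor.

**Proposition 1.** *The variables (2.11) are well defined, and the $v_{sik}$ are integrals of motion. If $e$ is cyclic for $M$, then*
$$\operatorname{Res}_a\vartheta(M,e)\equiv\theta_a-\sum_{s,i,k}v_{sik}\,du_{sik}.\tag{2.12}$$

*Proof. Step 1: the unbounded eigenvalues.* Consider
$$X=\sum_{j\ge s}z^{-N_j}\phi_j\psi_j+T,\qquad T\text{ regular at }z=0.\tag{2.13}$$
The row $\ell=\sum_{j\ge s}c_j\psi_j(1-T/\mu)^{-1}$ satisfies $\ell X=\mu\ell$ provided that
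$$\ell\phi_l=\mu z^{N_l}c_l,\qquad s\le l\le r.\tag{2.14}$$
For $T=0$ and $c_s=1$ this is (2.10).

Let $\nu$ be one of the sizes $N_s,\dots,N_r$. Put $I=\{j\ge s:N_j>\nu\}$ and $I'=\{j\ge s:N_j=\nu\}$, and suppose $|I|<n$. Substitute $\mu=z^{-\nu}\sigma$, and multiply each equation (2.14) with $N_l<\nu$ by $z^{\nu-N_l}$. Write $G_{jl}=\psi_j(0)\phi_l(0)$. At $z=0$ and for $\sigma\ne0$, the equations say that $c_l=0$ when $N_l<\nu$, and that
$$c_I=-c_{I'}G_{I'I}G_{II}^{-1},\qquad c_{I'}G'=\sigma c_{I'},\qquad G'=G_{I'I'}-G_{I'I}G_{II}^{-1}G_{II'}.$$

The matrix $G$ is generic subject to $\operatorname{rank}G\le n$. Thus $G_{II}$ is invertible, and $G_{I'I}G_{II}^{-1}$ and $G'$ are independent and generic, subject only to $\operatorname{rank}G'\le n-|I|$. So $G'$ has $\min(|I'|,n-|I|)$ nonzero eigenvalues. They are simple, and $c_s\ne0$ for each.

The row $\sum c_j\psi_j(0)$ is nonzero by (2.14), and generically it does not annihilate $\phi_{s-1}(0)$. For $s>1$ this is because $\phi_{s-1}$ does not enter (2.14) at $z=0$. For $s=1$ it is because $GL_n$ acts on the $\phi_j,\psi_j$, $j\ge1$, without changing $G$.

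Since $\sigma$ is a simple root, the system with $c_s=1$ has nonzero Jacobian in $\sigma,c_{s+1},\dots,c_r$. By Hensel's lemma each solution extends uniquely to power series in $z$. The matrix $T$ enters only at order $z^\nu$, so $\sigma$, $c$ and $\ell$ modulo $z^\nu$ do not depend on it.

Letting $\nu$ vary, we get the solutions used in (2.11). Moreover, for every $T$, the matrix $X$ has eigenvalues with the principal parts (2.11a). Their left eigenvectors satisfy
$$\ell\phi_s=\mu z^{N_s},\qquad-\ln\ell\phi_{s-1}=\sum_{k<N_i}u_{sik}z^k+O(z^{N_i}).\tag{2.15}$$

*Step 2: the other eigenvalues.* By the Cauchy–Binet formula, the $j\times j$ minors of $X$ have poles of order at most $N_s+\dots+N_{s+j-1}$. A product of $j$ eigenvalues is an eigenvalue of $\wedge^jX$, so it obeys the same bound. If Step 1 has not already given all $n$ eigenvalues, take $j=r-s+2$. It follows that the remaining eigenvalues are bounded at $z=0$.

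*Step 3: conservation.* Under (2.4),
$$\phi_{j,t}=V(a+z)\phi_j,\qquad\psi_{j,t}=-\psi_jV(a+z)\pmod{z^{N_j}}.$$
Hence the sum in (2.13) changes only by a holomorphic conjugation and the addition of a regular matrix. By Step 1 the $v_{sik}$ do not change.

*Step 4: removal of the blocks.* Put $X_0=M$, $\psi_0=0$, $N_0=0$, and
$$X_{s+1}=X_s-z^{-N_s}\phi_s\psi_s+\phi_s\rho_s,\qquad0\le s\le r,$$
with constant rows $\rho_s\in\mathbb C^n$. Then $X_s$ has the form (2.13) for $1\le s\le r$, and $X_{r+1}$ is regular. If $\phi_s$ is cyclic for $X_s$, it is cyclic for $X_{s+1}$ by Lemma 1(a).

For $s<r$ we can choose $\rho_s$ so that $\phi_{s+1}$ is also cyclic for $X_{s+1}$. To see this, let $\phi$ be cyclic for $X$, let $\phi'\ne0$, and put $y(\mu)=\operatorname{adj}(\mu-X)\phi$. The characteristic polynomial of $X+\phi\rho$ is $\det(\mu-X)-\rho\,y(\mu)$. For $\rho$ over the coefficient field it can have any distinct roots $\mu_\alpha$, and the eigenvectors are then $y(\mu_\alpha)$. The vectors $y(\mu)$ span the whole space, so for generic roots $\phi'$ is not in the span of any $n-1$ eigenvectors. Thus $\Delta(X+\phi\rho,\phi')$ is a nonzero polynomial in $\rho$, and it cannot vanish on all of $\mathbb C^n$.

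Lemma 1(a) now gives
$$\operatorname{Res}_a\vartheta(X_s,\phi_s)=\operatorname{Res}_a\vartheta(X_{s+1},\phi_s)+\operatorname{Res}_az^{-N_s}\psi_s\,d\phi_s.\tag{2.16}$$
Next apply Lemma 1(b) to $X_s$ and the vectors $\phi_s,\phi_{s-1}$. For any nonzero Puiseux series $f$, the form $d\ln f$ has no negative powers of $z$. So the bounded eigenvalues contribute no residue. For the others use (2.15) and the exactness of $\mu\,d\ln\mu$. We obtain
$$\operatorname{Res}_a\vartheta(X_s,\phi_{s-1})\equiv\operatorname{Res}_a\vartheta(X_s,\phi_s)-\sum_{i,k}v_{sik}\,du_{sik}.\tag{2.17}$$
Finally, $\operatorname{Res}_a\vartheta(X_{r+1},\phi_r)=0$ by Lemma 2. Adding all the equations (2.16) and (2.17) gives (2.12). ∎

### 2.4 The separation of variables and the Jacobi inversion problem

In this subsection, terms in square brackets are present only when $Y$ has a pole at $0$, as in section 5. Put
$$D_j(\lambda)=\prod_a(\lambda-a)^{N_1(a)+\dots+N_j(a)},\qquad D_0=1.$$
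The entries of the column $w_j$ of $W(M,e)$ are linear combinations of $j\times j$ minors of $M$. By the bound in Step 2,
$$B(\lambda)=\big[\lambda^{n(n-1)/2}\big]\,D_1\cdots D_{n-1}\,\det(e,Me,\dots,M^{n-1}e)\tag{2.18}$$
is a polynomial. From (1.4),
$$\deg(D_1\cdots D_{n-1})=nN-m_\Lambda.\tag{2.19}$$
With $X$ and $g$ as in (2.1), put
$$\Theta=\operatorname{res}\vartheta(X,g^{-1}e)\;\big[-\operatorname{Res}_0\vartheta(M,e)\big].\tag{2.20}$$

**Proposition 2.** *Suppose that $e$ is cyclic for $M$ and that $\Theta\equiv\sum_{i=1}^{m'}v'_i\,du'_i$, where the $v'_i\in F$ are integrals of motion. Suppose also that*
$$\deg B\le h:=m-m_\Lambda-m'.$$
*Then $B$ has exactly $h$ zeros $u_1,\dots,u_h$. They are simple and lie away from the poles of $M$. Define $v_k$ by*
$$\operatorname{adj}(v_k-M(u_k))\,e=0,\qquad k=1,\dots,h,\tag{2.21}$$
*and let $(u_i,v_i)$, $h<i\le m$, list the pairs (2.11) and the pairs $(u'_i,v'_i)$. These $m$ pairs satisfy (1.1).*

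*There are independent integrals $P_1,\dots,P_m$ in involution for which the separated equations are*
$$\chi(u_k,v_k;P_1,\dots,P_m)=0\quad(k\le h),\qquad v_i=P_i\quad(i>h).\tag{2.22}$$

*Proof.* Let $u_1,\dots,u_{h'}$ be the distinct zeros of $B$ away from the poles of $M$, so that $h'\le h$. By Lemma 1(c) and (2.1),
$$\operatorname{res}\vartheta(M,e)=\langle\xi,g^{-1}dg\rangle+\operatorname{res}\vartheta(X,g^{-1}e).$$
The form $\vartheta(M,e)$ is rational in $\lambda$, so the left side is the sum of its finite residues. Lemma 2 and Proposition 1 evaluate them and give
$$\theta\equiv\sum_{k=1}^{h'}v_k\,du_k+\sum_a\sum_{s,i,k}v_{sik}\,du_{sik}+\Theta.\tag{2.23}$$

Thus $\omega$ is a sum of $h'+m_\Lambda+m'\le m$ terms $dv\wedge du$. Its rank is $2m$. Therefore $h'=h$, and the $2m$ differentials are independent and vanish on the kernel of $\omega$. This proves (1.1) and the claim about the zeros. Lemma 2 gives (2.21) and $\chi(u_k,v_k)=0$. The solution of (2.21) is unique, because $(v_k^{n-1},\dots,1)^T$ spans the kernel of $W(u_k)$.

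The coefficients of $\chi$ and the $v_i$ with $i>h$ are in involution, so at most $m$ of them are independent. Each $v_k$, $k\le h$, is an algebraic function of them and of $u_k$. Since the $2m$ variables are independent, at least $m$ of them are independent. Complete $P_i=v_i$, $i>h$, to an independent system by coefficients $P_1,\dots,P_h$ of $\chi$. All other coefficients are then algebraic functions of $P$, and (2.22) follows. ∎

Let $\mu(\lambda;P)$ solve $\chi=0$. Equations (2.22) integrate to the generating function
$$S(u,P)=\sum_{k=1}^h\int^{(u_k,v_k)}\mu\,d\lambda+\sum_{i>h}P_iu_i .$$
The variables $\partial S/\partial P_i$ are conjugate to the $P_i$, and each $H_\zeta$ depends only on $P$ by (2.5). This proves the next statement.

**Proposition 3.** *Under the assumptions of Proposition 2, the Jacobi inversion problem for the soliton equation labelled by $\zeta$ is*
$$\sum_{k=1}^h\int^{(u_k,v_k)}\frac{\partial\mu}{\partial P_i}\,d\lambda=\gamma_i+x\frac{\partial H_{\zeta_0}}{\partial P_i}+t\frac{\partial H_\zeta}{\partial P_i},\qquad i\le h,\tag{2.24a}$$
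$$\sum_{k=1}^h\int^{(u_k,v_k)}\frac{\partial\mu}{\partial P_i}\,d\lambda+u_i=\gamma_i+x\frac{\partial H_{\zeta_0}}{\partial P_i}+t\frac{\partial H_\zeta}{\partial P_i},\qquad i>h,\tag{2.24b}$$
*where the $\gamma_i$ are constants and the Hamiltonians are given by (2.5).*

When $Y$ is a polynomial, we shall recover $M$ by linear algebra. Let $\mathcal L$ be the space of functions
$$y=\sum_{j=0}^{n-1}\frac{p_j(\lambda)}{D_j(\lambda)}\mu^{n-1-j},\qquad p_j\text{ polynomials},\qquad y(u_k,v_k)=0\quad(k\le h).$$
The polynomial matrix $\widehat W=W\operatorname{diag}(D_j)$ has determinant $B$, whose zeros are simple. The conditions on $y$ say that the row $(p_j)$ annihilates $\ker\widehat W(u_k)$ for every $k$. This is equivalent to $(p_j)\widehat W^{-1}$ being a polynomial. Hence
$$\mathcal L=\{\rho(\lambda)\operatorname{adj}(\mu-M)e:\ \rho\text{ a polynomial row}\}.\tag{2.25}$$
Conditions at infinity will select the entries of $\operatorname{adj}(\mu-M)e$ from $\mathcal L$. These give $W$, and then $M=WCW^{-1}$.

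## 3. The separation of variables for the Gelfand–Dickey equations

### 3.1 Binary constrained flows of the Gelfand–Dickey hierarchy

Let $J=\sum_{i<n}E_{i,i+1}+\lambda E_{n1}$, and give $\lambda^kE_{ij}$ the weight $nk+j-i$. Take $\mathfrak a=gl_n[\lambda]$. Let $\mathfrak k$ consist of the series of negative weights, and put $K=1+\mathfrak k$. Then $\mathfrak k^\perp$ consists of the weights $\le-n$, and $\mathfrak a\cap\mathfrak k$ of the constant strictly lower triangular matrices.

The labels are $\zeta=J^k$, with $\zeta_0=J$. The constraint is a polynomial $\xi(J)$. We assume that $\xi(\tau)$ is not a polynomial in $\tau^p$ for any divisor $p>1$ of $n$. This holds whenever $\deg\xi$ is prime to $n$. With $\varepsilon=\exp(2\pi i/n)$, the assumption means that
$$\kappa_l=\deg\big(\xi(\varepsilon^l\tau)-\xi(\tau)\big)\ge1,\qquad0<l<n.$$

Put $\Omega=\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{n-1})$. The matrices $\Omega^lJ^j$, $0\le l<n$, form a basis in weight $j$, and
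$$[\xi,\Omega^lJ^j]=\Omega^l\big(\xi(\varepsilon^lJ)-\xi(J)\big)J^j.\tag{3.1}$$
It follows that $\dim\mathcal O=\sum_{l=1}^{n-1}(\kappa_l+n-1)$.

Any $K$-conjugate of a nonzero element of $\mathfrak a\cap\mathfrak k$ has a nilpotent leading term of weight $>-n$. This term has a component with $l\ne0$, so by (3.1) the element does not stabilize $\xi$ modulo $\mathfrak k^\perp$. The gauge action is therefore free, and (2.3) gives
$$k_0=\tfrac12\sum_{l=1}^{n-1}(\kappa_l-1).$$
Formula (3.1) also lets us remove the components of $X$ with $l\ne0$, one weight at a time. So we may take $X\in F((J^{-1}))$.

The matrix $U$ is $J$ plus a traceless lower triangular matrix. The spectral problem is equivalent to
$$(\partial^n+q_2\partial^{n-2}+\dots+q_n)\phi=\lambda\phi,$$
and the zero-curvature equations give the Gelfand–Dickey hierarchy [24]. Here $M=V_\xi+\Gamma$, and the polynomial part of $M_x=[U,M]$ is the binary constraint
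$$V_{\xi,x}-[U,V_\xi]=[E_{n1},\Phi\Psi].$$
For $n=2$ and $\xi=J^{2k_0+1}$ these are the KdV flows of [7], up to signs and scaling.

### 3.2 The separation of variables

Take $e=e_n$.

**Proposition 4.** *For every $\Lambda$, the $nN+k_0-m_\Lambda$ pairs (2.21) and the $m_\Lambda$ pairs (2.11) form a complete system of canonical separated variables. The separated equations are (2.22), and the Jacobi inversion problem for the Gelfand–Dickey equations is (2.24).*

*Proof.* We have $g^{-1}e=e+O(\lambda^{-1})$, and the vectors $J^{-j}e$, $j\ge1$, form a topological basis of $\lambda^{-1}F[[\lambda^{-1}]]^n$. Multiplying $g$ on the right by a series in $J^{-1}$, we may assume $ge=e$.

The eigenvectors of $X$ are those of $J$, so they depend only on $\lambda$. Its eigenvalues are $\mu_\alpha=\xi(\tau_\alpha)+O(\lambda^{-1})$, where $\tau_\alpha=\varepsilon^\alpha\lambda^{1/n}$. By (2.7a),
$$\vartheta(X,e)\equiv\sum_{\alpha<\beta}\mu_\alpha\,d\ln(\mu_\alpha-\mu_\beta).$$
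The forms $\xi(\tau_\alpha)\,d\ln(\mu_\alpha-\mu_\beta)$ are closed, and the remainder is $O(\lambda^{-2})$. Hence $\Theta\equiv0$ and $m'=0$.

Since $\Delta(J,e)=\pm1$, formula (2.7b) gives
$$\Delta(X,e)=\pm\prod_{\alpha<\beta}\frac{\mu_\alpha-\mu_\beta}{\tau_\alpha-\tau_\beta}.$$
This is nonzero and has degree $\frac1n\sum_{\alpha<\beta}(\kappa_{\beta-\alpha}-1)=k_0$ in $\lambda$. Since $\Delta(M,e)=\det g\,\Delta(X,e)$, equation (2.19) gives $\deg B=m-m_\Lambda$. Propositions 2 and 3 apply. ∎

To recover the potentials, note that $\operatorname{adj}(\mu-M)/\chi_\mu$ is the spectral projector of $M$ on the curve $\chi=0$. With $\tau^n=\lambda$, the $i$-th entry $y_i$ of $\operatorname{adj}(\mu-M)e$ therefore satisfies
$$y_i/\chi_\mu=\tau^{i-n}\big(1/n+O(\tau^{-1})\big)$$
at infinity. These orders are distinct modulo $n$. By (2.25), the conditions determine $y_i\in\mathcal L$ up to constant multiples of $y_1,\dots,y_{i-1}$, which is exactly the gauge freedom. So they determine $M$ up to gauge, and hence $q_2,\dots,q_n$.

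## 4. The separation of variables for the multi-component AKNS equations

### 4.1 Binary constrained flows of the multi-component AKNS hierarchy

Let $U=\lambda U_0+Q$. The constant matrix $U_0$ is scalar on blocks of sizes $n_b$, with different values on different blocks, and $Q$ has zero diagonal blocks. This covers the $n$-wave equations and the vector and matrix nonlinear Schrödinger equations.

Take $\mathfrak a=gl_n[\lambda]$, $\mathfrak k=\mathfrak k^\perp=\lambda^{-1}gl_n[[\lambda^{-1}]]$ and $K=1+\mathfrak k$. The labels $\zeta$ are the block-scalar polynomial matrices, with $\zeta_0=\lambda U_0$. Let $\xi$ be such a matrix, with distinct entries $\xi_b(\lambda)$. Counting the coefficients in the polynomial part of $[\mathfrak k,\xi]$ gives
$$k_0=\sum_{b<c}n_bn_c\deg(\xi_b-\xi_c).$$
Here $M=V_\xi+\Gamma$, and the binary constraint is
$$V_{\xi,x}-[U,V_\xi]=[U_0,\Phi\Psi].$$
For $\xi=U_0$ it says that $Q$ is the off-diagonal block part of $\Phi\Psi$.

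Dividing by $\xi_b-\xi_c$, we can remove the off-diagonal blocks of $X$ order by order. Thus
$$X=\bigoplus_bX_b,\qquad X_b=\xi_b(\lambda)+\lambda^{-1}R_b+O(\lambda^{-2}).\tag{4.1}$$
Different blocks have disjoint spectra, so $g$ is unique up to a block diagonal factor in $K$. Such a factor does not change $R_b$. By (2.4), the flows conjugate $M$ by elements of $K$. Hence the entries of each $R_b$ are integrals of motion.

### 4.2 The separation of variables

Let $e^{(b)}$ be the last basis vector of block $b$, and take $e=\sum_be^{(b)}$.

**Proposition 5.** *Let $N\ge\max_bn_b-1$, and let $\Lambda$ be arbitrary. The pairs (2.21), the pairs (2.11), and the $m'=\sum_b\binom{n_b}2$ pairs $(\hat u_{si},\hat v_{si})$ of the matrices $R_b$ form a complete system of canonical separated variables. The separated equations are (2.22), and the Jacobi inversion problem for the multi-component AKNS equations is (2.24).*

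*Proof.* We first show that $R_b$ is generically admissible and has simple spectrum. At points where $M=\xi+\Gamma$, it is the $b$-th diagonal block of $\Phi\Psi$. So it can be any matrix of rank at most $n_b-1$.

The corners of an upper Hessenberg matrix with ones on the subdiagonal can be given any characteristic polynomials, by choosing one column at a time. Choose simple, pairwise disjoint spectra, with $0$ in the spectrum of the whole matrix. If a left eigenvector $\ell$ of $R^{(s)}$ had last entry zero, its eigenvalue would belong to $R^{(s-1)}$. If $\ell\eta_s=0$, the eigenvalue would belong to $R^{(s+1)}$. So this matrix is admissible, which proves the claim.

Use the block diagonal freedom in $g$ to arrange $ge=e$. In (2.7a) we have $\mu_\alpha=\xi_b+O(\lambda^{-1})$ and $d\ln(\mu_\alpha-\mu_\beta)=O(\lambda^{-1})$, so the primed sum has closed residue. Lemma 1(c) and (2.9) then give
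$$\Theta\equiv\sum_b\vartheta(R_b,e^{(b)})\equiv\sum_b\sum_{i\le s<n_b}\hat v^{(b)}_{si}\,d\hat u^{(b)}_{si}.$$
Also $\Delta(X_b,e^{(b)})$ has degree exactly $-\binom{n_b}2$. By (2.7b), $\Delta(M,e)$ is nonzero and has degree $k_0-m'$. Hence $\deg B=m-m_\Lambda-m'$, and Propositions 2 and 3 apply. ∎

The matrix $R_b$ is recovered one corner at a time. Equation (2.8) gives $\eta_s$, and the characteristic polynomial of $R^{(s+1)}$ gives its last row by linear equations. The eigenvalues $\nu$ of $R_b$ itself are read from the branches $\mu=\xi_b+\nu/\lambda+\cdots$ of the spectral curve.

On such a branch, $\operatorname{adj}(\mu-M)e/\chi_\mu$ tends to the spectral projection of $e^{(b)}$ on the $\nu$-eigenspace of $R_b$. These $n$ limits form a basis. By (2.25), they determine the entries of $\operatorname{adj}(\mu-M)e$ in $\mathcal L$ uniquely. This gives $M$ and the potential $Q$.

For example, the coupled nonlinear Schrödinger hierarchy has $U_0=\operatorname{diag}(-1,-1,1)$ and $e=(0,1,1)^T$. Take $\xi=U_0$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ with distinct entries. There are $3N$ degrees of freedom, and
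$$B=\prod_j(\lambda-\lambda_j)^2\det(e,Me,M^2e)$$
has $2N-1$ zeros. Writing $\phi_{ij}=\Phi_{ij}$ and $\psi_{ij}=\Psi_{ji}$, the other $N+1$ pairs are
$$v_{2N-1+j}=\sum_{i=1}^3\psi_{ij}\phi_{ij},\qquad u_{2N-1+j}=-\ln(\psi_{2j}+\psi_{3j}),\qquad j=1,\dots,N,$$
$$v_{3N}=\sum_j\phi_{1j}\psi_{1j},\qquad u_{3N}=\ln\sum_j\phi_{1j}\psi_{2j}.$$
Even in this case, $N$ additional pairs of the kind used in [7] leave the system one pair short.

## 5. The separation of variables for the matrix Kaup–Newell equations

### 5.1 Binary constrained flows of the matrix Kaup–Newell hierarchy

Let $n=n_1+n_2$. Give $\lambda^kE_{ij}$ the weight $2k$ in the diagonal blocks, $2k+1$ in the upper right block and $2k-1$ in the lower left block. Let $\mathfrak a$ consist of the weights $\ge1$ and $\mathfrak k$ of the weights $\le0$. Let $K$ be the group of invertible elements of $\mathfrak k$. Then $\mathfrak a^\perp$ and $\mathfrak k^\perp$ consist of the weights $\ge-2$ and $\le-3$.

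Put $U_0=\operatorname{diag}(-1_{n_1},1_{n_2})$. The labels are $\zeta=\lambda^kU_0$, $k\ge1$, and $\zeta_0=\lambda U_0$ gives
$$U=\begin{pmatrix}-\lambda&q\\\lambda\tilde q&\lambda\end{pmatrix}.$$
Replacing $\lambda$ by $\lambda^2$ and conjugating by $\operatorname{diag}(\lambda,1)$ gives the matrix form of the Kaup–Newell spectral problem [25].

Let $\xi$ be block scalar with distinct entries $\xi_1,\xi_2\in\lambda^{-1}\mathbb C[\lambda]$, and put $\kappa=\deg(\xi_1-\xi_2)\ge-1$. The tangent space of $\mathcal O$ at $\xi$ occupies $\kappa+1$ odd weights, each of dimension $2n_1n_2$. Hence
$$k_0=(\kappa+1)n_1n_2.$$
The off-diagonal blocks of $X$ have weights $\le-3$, and they can be removed successively by conjugations of negative weight. Thus
$$X=X_1\oplus X_2,\qquad X_b=\xi_b+\lambda^{-2}Z_b,\tag{5.1}$$
with $Z_b$ regular at infinity.

The binary constraint says that $A_\xi$ and $\Gamma$ have the same component of weight $-3$. For $\xi=\lambda^{-1}U_0$ it reads $q=(\Phi\Lambda\Psi)_{12}$ and $\tilde q=(\Phi\Psi)_{21}$.

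Assume $\det\Lambda\ne0$. Then $M$ has a simple pole at $0$, with residue
$$R=\begin{pmatrix}R_1&R_{12}\\0&R_2\end{pmatrix}.$$
We have $R_t=[V(0),R]$, and $V(0)$ is strictly block upper triangular. So the entries of $R_1$ and $R_2$ are integrals of motion.

### 5.2 The separation of variables

Take $e=e_n$. Let $\chi_2$ be the characteristic polynomial of $R_2$, and put
$$\eta=\chi_2(R)e,\qquad\widehat R=\begin{pmatrix}R_1&\eta\\0&0\end{pmatrix}.$$
The vector $\eta$ lies in the first block, so $\widehat R$ has size $n_1+1$.

**Proposition 6.** *Let $N\ge\max(n_1,n_2)$, and let $\Lambda$ be any invertible matrix. The pairs (2.21), the pairs (2.11), and the $m'=\binom{n_1+1}2+\binom{n_2}2$ pairs $(-\hat u_{si},\hat v_{si})$ of $\widehat R$ and $R_2$ form a complete system of canonical separated variables. The separated equations are (2.22), and the Jacobi inversion problem for the matrix Kaup–Newell equations is (2.24).*

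*Proof.* Split $\Phi$ and $\Psi$ according to the two blocks. At a fixed point of $\mathcal O$, the blocks $R_1,R_{12},R_2$ differ by constants from $-\Phi_1\Psi_1$, $-\Phi_1\Psi_2$, $-\Phi_2\Psi_2$. Generically $\Phi_1$ has rank $n_1$ and $\Psi_2$ has rank $n_2$, so these three blocks are independent and generic.

If $\ell R_1=\nu\ell$, then $\ell\eta=\ell R_{12}\operatorname{adj}(\nu-R_2)e$, which is generically nonzero. Thus $\widehat R$ and $R_2$ are admissible. By Lemma 1(d), $e$ is cyclic for $R$, and hence for $M$. Parts (c) and (d) give
$$\operatorname{Res}_0\vartheta(M,e)\equiv\vartheta(R,e)\equiv\vartheta(\widehat R,e_{n_1+1})+\vartheta(R_2,e).$$

At infinity write $g^{-1}e=(e'_1,e'_2)$, so that $e'_1=O(\lambda^{-1})$ and $e'_2=O(1)$. By Lemma 1(c), and Lemma 2 in the variable $1/\lambda$,
$$\operatorname{res}\vartheta(X_b,e'_b)\equiv\operatorname{res}\lambda^{-2}\vartheta(Z_b,e'_b)=0.$$
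The primed sum in (2.7a) has closed residue, because $\mu_\alpha=\xi_1+O(\lambda^{-2})$. So (2.9) gives $\Theta\equiv-\sum\hat v_{si}\,d\hat u_{si}$, with $m'$ terms. The momenta are eigenvalues of corners of $R_1$ and $R_2$, so they are integrals of motion.

Finally, (2.7b) and (5.1) give
$$\deg\Delta(M,e)\le\kappa n_1n_2-n_1(n_1-1)-n_2(n_2-1)-n_1=k_0-m'-\binom n2 .$$
By (2.18) and (2.19), $\deg B\le m-m_\Lambda-m'$. Propositions 2 and 3 apply. ∎

## 6. Concluding remarks

The degrees of freedom missed by the spectral divisor come from two sources. The eigenvalues of $\Lambda$ account for exactly $m_\Lambda$ of them. For $n\ge2$, this number equals $N$ precisely when each eigenvalue has a single Jordan block. The other $m'$ come from a residue at $\lambda=\infty$ or $\lambda=0$. Identity (2.23) supplies both kinds and proves that nothing else is missing.

Our results do not cover the degenerate constraints and small values of $N$ excluded in the table of section 1, where $M$ may have no cyclic vector. As in [7], we have derived the Jacobi inversion problems but have not written their solutions in theta functions.
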